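\documentclass[10pt]{amsart}
\usepackage{amssymb, amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corol}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}

\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\G{\mathbb{G}}
\def\cP{\mathcal{P}}
\def\cC{\mathcal{C}}
\def\SL{\mathrm{SL}}
\def\SO{\mathrm{SO}}
\def\PSL{\mathrm{PSL}}
\def\Id{\mathrm{Id}}
\def\Ruth{\mathit{Ruth}}
\renewcommand{\epsilon}{\varepsilon}

\begin{document}

\title[Short Proofs for Cocycles over Generalized Skew-shifts]
{Rotation Cocycles and Cantor Spectrum over Generalized Skew-shifts:
Short Proofs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Avila, Bochi and Damanik proved that a continuous $\SL(2,\R)$-cocycle over a
generalized skew-shift is either uniformly hyperbolic or a uniform limit of
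cocycles conjugate to rotations. They deduced that uniform hyperbolicity is
dense wherever homotopy allows it, and that the associated Schr\"odinger
operators generically have Cantor spectrum. We give short self-contained proofs.
The conjugacy to rotations is obtained as the fixed point of a contraction.
Denseness of uniform hyperbolicity is proved separately, from an invariant line
field defined as the minimum of finitely many continuous functions. Neither
proof uses the Ma\~n\'e--Bochi theorem or the theory of Lyapunov exponents.
\end{abstract}


\maketitle

\section{Statement of the Results}

In what follows $f$ is a minimal homeomorphism of a compact metric space $X$,
with exactly one invariant probability measure $\mu$. We also suppose that $f$
is a \emph{generalized skew-shift}: $h\circ f=h+\alpha$ for some continuous
surjection $h$ from $X$ to an infinite compact abelian group $\G$ and some
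$\alpha\in\G$. Minimal torus translations have these properties, and so does the
map $(x,y)\mapsto(x+\alpha,y+x)$ of $\T^2$ for irrational $\alpha$.

The statements below are due to Avila, Bochi and Damanik \cite{ABD}. Our
contribution is to simplify their proofs.

\subsection{Results for $\SL(2,\R)$-Cocycles}

By a \emph{cocycle} we mean a map $A\in C^0(X,\SL(2,\R))$, with iterates
$A^n(x)=A(f^{n-1}x)\cdots A(x)$. Approximation is always in the uniform
topology. The cocycle is \emph{uniformly hyperbolic} if, for some $c>0$ and
$\lambda>1$, the Euclidean operator norm satisfies $\|A^n(x)\|>c\lambda^n$ for
all $x$ and all $n\ge1$. The cocycles \emph{conjugate} to $A$ are those of the
form $C(fx)A(x)C(x)^{-1}$ with $C\in C^0(X,\SL(2,\R))$.

The main result is:

\begin{thm}\label{t.rotations}
Every cocycle that is not uniformly hyperbolic is a limit of cocycles that are
conjugate to $\SO(2,\R)$-valued cocycles.
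\end{thm}

Allowing $C\in C^0(X,\PSL(2,\R))$ and ignoring signs gives the notion of
\emph{$\PSL(2,\R)$-conjugacy}. A cocycle is \emph{reducible} if it is
$\PSL(2,\R)$-conjugate to a constant. As in \cite{ABD}, $\Ruth$ denotes the set
of cocycles homotopic to a reducible one.

\begin{thm}\label{t.uh}
Every cocycle in $\Ruth$ is a limit of uniformly hyperbolic cocycles.
\end{thm}

\begin{thm}\label{t.reduce}
Reducible cocycles are dense in $\Ruth$, in the following precise sense.
\begin{enumerate}
\item[(a)] Every uniformly hyperbolic cocycle is a limit of reducible uniformly
hyperbolic cocycles.
\item[(b)] Let $A_*\in\SL(2,\R)$ satisfy $|\tr A_*|\le2$. Every $A\in\Ruth$ that
is not uniformly hyperbolic is a limit of cocycles $\PSL(2,\R)$-conjugate
to~$A_*$.
\end{enumerate}
\end{thm}

We now compare our proofs with the earlier ones. The proof of
Theorem~\ref{t.rotations} in \cite{ABD} first quotes the Ma\~n\'e--Bochi theorem
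\cite{Bochi} and a theorem of Furman \cite{Furman} to obtain uniformly
subexponential growth. It then builds an invariant section over a castle, with
separate arguments for two types of group~$\G$. The shortest proof we know in
the literature keeps the two quoted theorems (or uses \cite{AB} in their place)
and concludes with the argument of Bochi and Navas \cite{BN1,BN2}, who form a
Lyapunov norm and solve a quadratic matrix equation. In both proofs much of the
work lies inside the Ma\~n\'e--Bochi theorem.

We quote none of these results. Two observations take their place.
\begin{itemize}
\item Every matrix in $\SL(2,\R)$ preserves the length of some nonzero vector.
Steering into such a vector at the start of a long orbit segment removes the
exponential growth. There is no need for Oseledets directions, or for balancing
the norms of two halves of the segment as in \cite{Bochi,AB}.
\item For $0<s<1$, the equation $P\circ f=(BPB^T)^s$ has a positive definite
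solution by the contraction principle. If $B$ grows slowly and $s$ is close
to~$1$, then powers of $P$ give both the perturbation and the conjugacy.
\end{itemize}

In \cite{ABD}, Theorem~\ref{t.uh} is deduced from Theorem~\ref{t.rotations}. Its
extension to other base dynamics in \cite{ABD2} also passes through conjugacy to
rotations. Our proof is independent of Theorem~\ref{t.rotations} and uses no
towers. The explicit formula \eqref{e.min} produces a perturbation with a
continuous invariant line field, and such a cocycle is trivially approximated by
uniformly hyperbolic ones.

Several ingredients are borrowed, and are reproved here.
Lemma~\ref{l.average} is the averaging argument behind \cite{Furman} and behind
the existence of the fibered rotation number \cite{Herman}.
Lemma~\ref{l.steer} is a form of Ma\~n\'e's interchange of directions, close to
\cite[Lemma~3.4]{Cong} and \cite[Lemma~1]{AB}. Perturbing measurably along
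blocks and then returning to continuous cocycles is the scheme of \cite{Bochi}.
Corrections by positive matrices appear in \cite{ABD,BN1}. Letting $s\to1$ is
the vanishing discount method for nonexpansive maps \cite{KN,GV}. The idea of
reaching uniform hyperbolicity through an invariant line field is Cong's, in the
measurable category \cite{Cong}, and the link with the rotation number is in
\cite{Johnson,ABD2}. Finally, minimizing over iterates is the usual way to
construct subsolutions in weak KAM theory. We have not found the two
observations above, or formula \eqref{e.min}, applied to these theorems before.

\subsection{Results for Schr\"odinger Cocycles}

A potential $V\in C^0(X,\R)$ defines operators on $\ell^2(\Z)$ and, for each
$E\in\R$, a \emph{Schr\"odinger cocycle}:
$$
(H_x\psi)_n=\psi_{n+1}+\psi_{n-1}+V(f^nx)\psi_n,
\qquad
A_{E,V}=\begin{pmatrix}E-V&-1\\1&0\end{pmatrix}.
$$
We use two standard facts; see \cite{DF}. The spectrum of $H_x$ is a set
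$\Sigma_V$ that does not depend on $x$ and has no isolated points. By Johnson's
theorem \cite{Johnson}, $E\notin\Sigma_V$ if and only if $A_{E,V}$ is uniformly
hyperbolic.

\begin{corol}\label{c.cantor}
The potentials $V$ for which $\Sigma_V$ is a Cantor set form a residual subset
of $C^0(X,\R)$.
\end{corol}

Besides Theorem~\ref{t.uh}, the corollary needs the projection lemma of
\cite{ABD}, which we reduce to a single scalar equation. We do not revisit the
$C^r$ version of that lemma, or the result of \cite{ABD} on absolutely
continuous spectrum. When $f$ is a rotation of the circle, generic Cantor
spectrum has recently been obtained in the smooth and analytic categories, by
much harder methods \cite{LYZ,WX}.

\section{Proof of the Results for $\SL(2,\R)$-Cocycles}

The two lemmas of \S\ref{ss.tools} are used to prove
Theorem~\ref{t.rotations} in \S\ref{ss.rotations} and Theorem~\ref{t.uh} in
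\S\ref{ss.uh}. These two proofs can be read in either order.
Theorem~\ref{t.reduce} is deduced in \S\ref{ss.reduce}.

Let $R_t$ be the rotation by the angle $t$, and write
$S_n\phi=\sum_{j=0}^{n-1}\phi\circ f^j$. For a function $\theta:X\to\R$ and a
vector $\vartheta\in\R^n$, put
$$
A_\theta(x)=R_{\theta(x)}A(x),
\qquad
A[\vartheta](x)=R_{\vartheta_n}A(f^{n-1}x)\cdots R_{\vartheta_1}A(x).
$$
We fix $0<\epsilon<1$. Recall that a matrix in $\SL(2,\R)$ has the same norm as
its inverse.

\subsection{Averaging and Steering}\label{ss.tools}

\begin{lemma}\label{l.average}
Let $a_n\in C^0(X,\R)$ satisfy $a_{n+k}\le a_n+a_k\circ f^n$ for all $n,k\ge1$.
If $\int a_m\,d\mu<cm$ for some $m$, then $a_n<cn$ on $X$ for all large $n$.
\end{lemma}

\begin{proof}
Cut $[0,n]$ at the integers in one residue class modulo $m$. All pieces have
length $m$, except for at most two shorter ones. Applying subadditivity and
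averaging over the $m$ classes gives $a_n\le\frac1mS_na_m+O(1)$. By unique
ergodicity, $\frac1nS_na_m\to\int a_m\,d\mu$ uniformly.
\end{proof}

\begin{lemma}\label{l.steer}
If $A$ is not uniformly hyperbolic, there is $N$ with the following property.
For every $x\in X$ and all lines $\ell,\ell'$ through the origin of $\R^2$, some
$\vartheta\in[-\epsilon,\epsilon]^N$ satisfies $A[\vartheta](x)\ell=\ell'$.
\end{lemma}

\begin{proof}
Let $\eta=\sin\epsilon$. Call two nonzero vectors \emph{close} if the lines they
span form an angle of at most $\epsilon$. This is the case for $v$ and $v'$
whenever $\|v'-v\|\le\eta\|v\|$. We must find $v_0\in\ell,v_1,\dots,v_N\in\ell'$
such that $A(f^{j-1}x)v_{j-1}$ is close to $v_j$ for each $j$.

Uniform hyperbolicity fails with $c=\eta/2$ and $\lambda^2=1+\eta^2$, so for
some $k\ge1$ the open set
$$
U=\{y\in X;\ \|A^k(y)\|^2<\eta^2(1+\eta^2)^{k-1}\}
$$
is nonempty. By minimality, there is $N$ such that every $x$ has an iterate
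$f^px\in U$ with $1\le p\le N-k$. Let $u_j=A^j(x)u_0$ and $w_j=A^j(x)w_0$, where
$u_0\in\ell$, $w_N\in\ell'$ and $\|u_p\|=\|w_p\|=1$.

If $u_j$ and $w_j$ are close for some $1\le j\le N$, jump from the first orbit
to the second at time $j$. Otherwise $\|u_j+tw_j\|\ge\eta t\|w_j\|$ for all
these $j$ and all $t>0$. Put $t_j=\eta(1+\eta^2)^{j-p}$ and
$$
v_j=\begin{cases}
u_j&\text{if }j<p,\\
u_j+t_jw_j&\text{if }p\le j<p+k,\\
w_j&\text{if }j\ge p+k.
\end{cases}
$$
At time $p$ we have $\|v_p-u_p\|=\eta\|u_p\|$. For $p<j<p+k$, the vector $v_j$
differs from $A(f^{j-1}x)v_{j-1}=u_j+t_{j-1}w_j$ by a vector of length
$\eta^2t_{j-1}\|w_j\|\le\eta\|u_j+t_{j-1}w_j\|$. For $j=p+k$ we have
$\|u_j\|/\|w_j\|\le\|A^k(f^px)\|^2<\eta t_{j-1}$, so $u_j+t_{j-1}w_j$ is close
to~$w_j$.
\end{proof}

\subsection{Proof of Theorem~\ref{t.rotations}}\label{ss.rotations}

\begin{proof}
Let $A$ be a cocycle that is not uniformly hyperbolic. Let $M=\max\|A\|$, and
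take $N$ from Lemma~\ref{l.steer}. There are three steps.

\medskip
\noindent\textit{Step 1: A Borel perturbation with slow growth.}
Put $K=M^{2N}+1$ and choose $n\ge2N$ with $\log K<\epsilon n$. Since $X$ is
infinite and $f$ is minimal, there are no periodic points. So the first return
time $\tau$ to a sufficiently small open ball $Z$ is at least $n$. By minimality
it is bounded, say by $n'$, and the visits to $Z$ cut every orbit into blocks
$x,fx,\dots,f^{\tau(x)-1}x$ with $x\in Z$.

Consider one block, and write $\tau=\tau(x)$. The middle product
$L=A^{\tau-2N}(f^Nx)$ has determinant $1$, so there is a unit vector $w$ with
$\|Lw\|=1$. Using Lemma~\ref{l.steer}, steer the horizontal line to $\R w$ in
the first $N$ steps, leave the middle unchanged, and steer $\R Lw$ to the
horizontal line in the last $N$ steps. This gives
$\vartheta\in[-\epsilon,\epsilon]^\tau$ with
$$
A[\vartheta](x)=\begin{pmatrix}a&b\\0&a^{-1}\end{pmatrix},
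\qquad M^{-2N}\le|a|\le M^{2N},\quad |b|\le M^{n'}.
$$
Conjugation by the constant matrix $D=\diag(1,2M^{n'})$ divides $b$ by
$2M^{n'}$. Hence
\begin{equation}\label{e.block}
\big\|D\,A[\vartheta](x)\,D^{-1}\big\|<K.
\end{equation}

This is an open condition on $x$ and $\vartheta$. Enumerate the rational points
of each cube $[-\epsilon,\epsilon]^\tau$, and use on each block the first one
that satisfies \eqref{e.block}. These angles define a Borel function
$\theta:X\to[-\epsilon,\epsilon]$. An orbit segment of length $m$ consists of at
most $m/n$ complete blocks and at most two incomplete ones, so
$\|A_\theta^m\|\le\mathrm{const}\cdot K^{m/n}$. We can therefore fix $m$ with
$\sup_X\log\|A_\theta^m\|<\epsilon m$.

\medskip
\noindent\textit{Step 2: A continuous perturbation with slow growth.}
Take continuous functions $\theta_i:X\to[-\epsilon,\epsilon]$ that converge to
$\theta$ almost everywhere. As $\mu$ is invariant, $A_{\theta_i}^m\to
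A_\theta^m$ almost everywhere, and boundedly. Thus $B=A_{\theta_i}$ satisfies
$\int\log\|B^m\|\,d\mu<\epsilon m$ for large $i$. By Lemma~\ref{l.average},
there is $k$ such that
\begin{equation}\label{e.slow}
\max_X\log\|B^k\|<\epsilon k.
\end{equation}

\medskip
\noindent\textit{Step 3: A fixed point.}
Let $\cP$ be the set of positive definite symmetric $2\times2$ matrices of
determinant $1$, with the complete metric
$$
d(P,Q)=\min\{t\ge0;\ e^{-t}P\le Q\le e^tP\}.
$$
(This is the hyperbolic plane.) We have $d(P,\Id)=\log\|P\|$, and the maps
$P\mapsto CPC^T$ with $C\in\SL(2,\R)$ are isometries. For $0<s<1$, the
L\"owner--Heinz inequality says that $0<P\le Q$ implies $P^s\le Q^s$; see
\cite[Chapter~1]{Bhatia}. Hence $d(P^s,Q^s)\le s\,d(P,Q)$.

Give $C^0(X,\cP)$ the supremum metric, also denoted by $d$. The map
$$
(\Gamma_sP)(fx)=\big(B(x)P(x)B(x)^T\big)^s
$$
contracts it by the factor $s$. Let $P$ be the fixed point, and define
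$$
G(x)=P(fx)^{-(1-s)/(2s)},\qquad\tilde A=GB.
$$
Since $BPB^T=(P\circ f)^{1/s}$, we get $\tilde AP\tilde A^T=P\circ f$. In other
words,
\begin{equation}\label{e.conjugacy}
P(fx)^{-1/2}\,\tilde A(x)\,P(x)^{1/2}\in\SO(2,\R)\quad\text{for all }x.
\end{equation}

It remains to estimate $G$. From $P=\Gamma_s^kP$ we get
$d(P,\Id)\le s^kd(P,\Id)+d(\Gamma_s^k\Id,\Id)$. Therefore
$$
\max_X\log\|G\|=\frac{1-s}{2s}\,d(P,\Id)
\le\frac{1-s}{2s(1-s^k)}\,d(\Gamma_s^k\Id,\Id).
$$
As $s\to1$, the matrix $(\Gamma_s^k\Id)(f^kx)$ tends to $B^k(x)B^k(x)^T$
uniformly, so the right side tends to $\frac1k\max\log\|B^k\|$. By
\eqref{e.slow}, $\|G\|<e^\epsilon$ when $s$ is close to $1$. Since $G$ takes
values in $\cP$, we have $\|G-\Id\|=\|G\|-1$. Altogether
$\|\tilde A-A\|\le(e^\epsilon-1+\epsilon)M$, and $\epsilon$ was arbitrary.
\end{proof}

\begin{rem}
The group $\G$ served only to ensure that $X$ is infinite. The proof also covers
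the variant in \cite[Remark~2]{ABD}, where $X$ is finite dimensional and $f$
need not be uniquely ergodic. In that case $X$ has a basis of open sets whose
boundaries are null for all invariant measures \cite[Lemma~3]{AB}. Take $Z$ in
this basis. For each length between $n$ and $n'$, cover $X$ by finitely many
basis sets, on each of which one vector $\vartheta$ satisfies \eqref{e.block}.
The resulting $\theta$ is locally constant outside a closed set $Y$ that is null
for all invariant measures. Put
$\theta_i=\theta\cdot\min(1,i\operatorname{dist}(\cdot,Y))$. By compactness of
the set of invariant probabilities $\nu$, the $\nu$-measure of the
$1/i$-neighborhood of $Y$ tends to $0$ uniformly in $\nu$. So for large $i$ we
have $\sup_\nu\int\log\|B^m\|\,d\nu<\epsilon m$. This is enough for the proof of
Lemma~\ref{l.average}, and Step~3 is unchanged.
\end{rem}

\subsection{Proof of Theorem~\ref{t.uh}}\label{ss.uh}

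The factor $\G$ is needed only for the next fact.

\begin{lemma}\label{l.eigen}
For a dense set of $\beta\in\R$ there is a continuous $g:X\to\R/2\pi\Z$ with
$g\circ f=g+\beta$.
\end{lemma}

\begin{proof}
By minimality, $\Z\alpha$ is dense in $\G$, so a character
$\chi:\G\to\R/2\pi\Z$ is determined by $\chi(\alpha)$. The characters separate
the points of the infinite group $\G$, so there are infinitely many. The values
$\chi(\alpha)$ thus form an infinite, hence dense, subgroup of the circle. Take
$g=\chi\circ h$.
\end{proof}

Let $(x,t)\mapsto F_x(t)$ be continuous on $X\times\R$, with each $F_x$ an
increasing homeomorphism of $\R$. Write
$F^n_{\pm,x}=(F_{f^{n-1}x}\pm\epsilon)\circ\dots\circ(F_x\pm\epsilon)$. The next
lemma is the heart of the proof.

\begin{lemma}\label{l.min}
Suppose that, for some $n\ge1$, we have $F^n_{-,x}(0)\le0\le F^n_{+,x}(0)$ for
all $x$. Then there is $u\in C^0(X,\R)$ with $|u(fx)-F_x(u(x))|\le\epsilon$ for
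all $x$.
\end{lemma}

\begin{proof}
The formula $(T_\pm u)(fx)=F_x(u(x))\pm\epsilon$ defines bijections $T_-\le T_+$
of $C^0(X,\R)$. They and their inverses preserve order and finite minima. We
want $T_-u\le u\le T_+u$. Set
\begin{equation}\label{e.min}
u=\min_{0\le j<n}\ \min\big\{T_+^j0,\ T_-^{-j}0\big\}.
\end{equation}
By hypothesis $T_+^n0\ge0\ge u$ and $T_-^{-n}0\ge0\ge u$. So $u$ lies below
$T_+^j0$ and $T_-^{-j}0$ for all $0\le j\le n$.

Now $T_+u$ is the minimum of the functions $T_+^{j+1}0$ for $0\le j<n$ and
$T_+T_-^{-j}0\ge T_-^{-(j-1)}0$ for $1\le j<n$. Hence $T_+u\ge u$. Likewise
$T_-^{-1}u$ is the minimum of the functions $T_-^{-(j+1)}0$ for $0\le j<n$ and
$T_-^{-1}T_+^j0\ge T_+^{j-1}0$ for $1\le j<n$. Hence $T_-^{-1}u\ge u$.
\end{proof}

In Theorems~\ref{t.uh} and \ref{t.reduce}(b) \emph{we may assume that $A$ is
homotopic to a constant}, as in \cite{ABD}. Indeed, suppose that $A$ is
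homotopic to $\pm C(fx)A_0C(x)^{-1}$ with $A_0$ constant. Then
$C(fx)^{-1}A(x)C(x)$ is null-homotopic in $\PSL(2,\R)$, so it lifts to a
null-homotopic cocycle. A fixed $\PSL(2,\R)$-conjugacy preserves uniform
hyperbolicity and carries small perturbations to small perturbations.

\begin{proof}[Proof of Theorem~\ref{t.uh}]
Let $A$ be homotopic to a constant and not uniformly hyperbolic. Write
$v(t)=(\cos t,\sin t)$. The action of $A$ on directions has a continuous lift
$F$, so that $A(x)v(t)$ is a positive multiple of $v(F_x(t))$. Each map
$\Phi=F^n_{\pm,x}$ is increasing and commutes with translation by $\pi$. Hence
\begin{equation}\label{e.quasi}
|\Phi(t)-t-\Phi(0)|\le\pi\quad\text{for all }t.
\end{equation}
Put $a_n^\pm(x)=F^n_{\pm,x}(0)$. By \eqref{e.quasi}, the sequences $\pi+a_n^-$
and $\pi-a_n^+$ are subadditive in the sense of Lemma~\ref{l.average}.

\medskip
\noindent\textit{Step 1: Separating the two rotation speeds.}
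Take $N$ from Lemma~\ref{l.steer}. For $\vartheta\in[-\epsilon,\epsilon]^N$, the
lifted angle of $A[\vartheta](x)v(t)$ lies between $F^N_{-,x}(t)$ and
$F^N_{+,x}(t)$. It takes every value modulo $\pi$, so
$F^N_{+,x}\ge F^N_{-,x}+\pi$. Iterating, $a_m^+\ge a_m^-+3\pi$ for $m=3N$. We
can thus choose $\beta$ and $g$ as in Lemma~\ref{l.eigen} with
$$
\int(a_m^-+\pi)\,d\mu<m\beta<\int(a_m^+-\pi)\,d\mu.
$$
By Lemma~\ref{l.average}, for large $n$ we have
\begin{equation}\label{e.separate}
a_n^-+\pi<n\beta<a_n^+-\pi\quad\text{on }X.
\end{equation}

\medskip
\noindent\textit{Step 2: An invariant line field.}
Let $\hat F_x(t)=F_x(t+g(x))-g(x)-\beta$. This does not depend on the real
number chosen to represent $g(x)$, so it is continuous. We have
$\hat F^n_{\pm,x}(0)=F^n_{\pm,x}(g(x))-g(x)-n\beta$, which by \eqref{e.quasi} is
within $\pi$ of $a_n^\pm(x)-n\beta$. By \eqref{e.separate}, Lemma~\ref{l.min}
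applies to $\hat F$. With the function $u$ it provides, put
$$
\theta(x)=u(fx)-\hat F_x(u(x))\in[-\epsilon,\epsilon],\qquad\omega=u+g.
$$
Then $F_x(\omega(x))+\theta(x)=\omega(fx)$ modulo $2\pi$. So there is
$\phi\in C^0(X,\R)$ with
$$
A_\theta(x)\,v(\omega(x))=e^{\phi(x)}\,v(\omega(fx)).
$$

\medskip
\noindent\textit{Step 3: Stretching along the line field.}
Choose a small $\delta$ with $\delta+\int\phi\,d\mu\ne0$, and let
$\tilde A=A_\theta R_\omega\diag(e^\delta,e^{-\delta})R_{-\omega}$. This cocycle
is close to $A$, and $\tilde A^n$ multiplies the length of $v(\omega)$ by
$\exp(n\delta+S_n\phi)$. Hence $\log\|\tilde A^n\|\ge|n\delta+S_n\phi|$. By
unique ergodicity the right side grows linearly in $n$, uniformly on $X$. So
$\tilde A$ is uniformly hyperbolic.
\end{proof}

\subsection{Proof of Theorem~\ref{t.reduce}}\label{ss.reduce}

We combine Theorem~\ref{t.rotations} with a classical identity, following the
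outline of \cite{ABD}. For $\phi\in C^0(X,\R)$ and
$w_n=\frac1n\sum_{j<n}S_j\phi$, we have
$w_n-w_n\circ f=\phi-\frac1nS_n\phi$. By unique ergodicity,
\begin{equation}\label{e.coboundary}
\int\phi\,d\mu+w_n-w_n\circ f\ \longrightarrow\ \phi\quad\text{uniformly}.
\end{equation}

\begin{proof}
(a) A uniformly hyperbolic cocycle has a continuous invariant splitting into an
expanded line and a contracted line \cite[Proposition~2]{Yoccoz}. It is
therefore $\PSL(2,\R)$-conjugate to $\diag(e^\phi,e^{-\phi})$ for some
continuous $\phi$ with $\int\phi\,d\mu>0$. Replacing $\phi$ by the left side of
\eqref{e.coboundary} gives a cocycle conjugate to a constant hyperbolic matrix.

(b) Let $\cC$ be the closure of the $\PSL(2,\R)$-conjugacy class of $A_*$. It is
invariant under conjugacy. It contains a constant rotation, since either $A_*$
is conjugate to a rotation or its conjugates accumulate at $\pm\Id$. Conjugating
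by $R_g$, with $g$ as in Lemma~\ref{l.eigen}, adds $\beta$ to the angle. So
$\cC$ contains all constant rotations. By \eqref{e.coboundary}, it contains
$R_\phi$ for every $\phi\in C^0(X,\R)$.

Now let $A$ be homotopic to a constant and not uniformly hyperbolic. The
approximations $\tilde A$ of \S\ref{ss.rotations} are homotopic to a constant,
and so is $P^{1/2}$. The cocycle \eqref{e.conjugacy} is therefore of the form
$R_\phi$ with $\phi\in C^0(X,\R)$. Hence $\tilde A\in\cC$, and so $A\in\cC$.
\end{proof}

\section{Proof of the Results for Schr\"odinger Cocycles}

\subsection{Projection Lemma}

The following is the $C^0$ statement of \cite[Lemma~9]{ABD} that we need. There
it is proved by pushing the perturbation into a small open set through a
sequence of conjugacies. An analytic counterpart is proved by iteration in
\cite{AJ}. We use the implicit function theorem once.

\begin{lemma}\label{l.projection}
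Let $A=\left(\begin{smallmatrix}t&-1\\1&0\end{smallmatrix}\right)$, where
$t\in C^0(X,\R)$ is not identically zero. Every cocycle $B$ near $A$ is
conjugate to a Schr\"odinger cocycle, which tends to $A$ as $B\to A$.
\end{lemma}

\begin{proof}
Let $e_1,e_2$ be the standard basis. It suffices to find $b\in C^0(X,\R^2)$,
tending to $e_2$ as $B\to A$, such that
\begin{equation}\label{e.scalar}
\det(b\circ f,\ Bb)=1.
\end{equation}
Indeed, the matrix $C$ with columns $-(Bb)\circ f^{-1}$ and $b$ then has
determinant $1$ and tends to $\Id$. The cocycle $C(fx)^{-1}B(x)C(x)$ sends $e_2$
to $-e_1$, so it is a Schr\"odinger cocycle.

Choose $\sigma\in C^0(X,\R)$ with $\sigma t=1$ on a nonempty open set. We look
for $b=(\sigma\cdot(q\circ f),\ 1+q)$ with $q\in C^0(X,\R)$. The left side of
\eqref{e.scalar} is a continuous polynomial map of $(B,q)$ between Banach
spaces. For $B=A$ it equals
$$
1+q+Wq+O(\|q\|^2),\qquad\text{where }Wq=(1-\sigma t)\cdot(q\circ f).
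$$
By minimality, every orbit meets $\{\sigma t=1\}$ within a bounded time. So the
operator $W$ is nilpotent and $\Id+W$ is invertible. The implicit function
theorem gives a solution $q$ that tends to $0$ as $B\to A$.
\end{proof}

\subsection{Cantor Spectrum}

\begin{proof}[Proof of Corollary~\ref{c.cantor}]
Fix $E\in\R$. The set $\{V;\ E\notin\Sigma_V\}$ is open, because $H_x$ depends
continuously on $V$ in norm. To see that it is dense, take $V\not\equiv E$. The
cocycle $A_{E,V}$ is homotopic to a constant, so Theorem~\ref{t.uh} approximates
it by uniformly hyperbolic cocycles. By Lemma~\ref{l.projection}, these can be
taken of the form $A_{E,V'}$, and then $E\notin\Sigma_{V'}$. Intersecting over
rational $E$ gives a residual set of potentials for which the compact perfect
set $\Sigma_V$ has empty interior.
\end{proof}

\end{document}
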